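\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\ot}{\otimes}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Proof}{\noindent{\sl Proof.}\quad}
\newcommand{\qed}{~\rule{1mm}{2.5mm}\medskip}

\begin{document}

\title{Schubert Polynomials and Kronecker Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We find a large tensor product in a degeneration of the flagged Weyl module
of the permutation $w\ot1^k$. We deduce that principal specializations of
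Schubert polynomials satisfy $\Ups_{w\ot1^k}\ge\Ups_w^{3k^2/8}$ for all $w$
and $k$, which is sharp up to the constant $3/8$. For $k=2$, where Morales,
Pak and Panova conjectured the exponent $4$, we obtain $5/2$ in general and
$3$ for vexillary permutations.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

In \cite{MPP} Morales, Pak and Panova proposed a supermultiplicativity
property of the principal specialization $\Ups_w=\Sch_w(1,\ldots,1)$ of the
Schubert polynomial. This number counts the reduced pipe dreams of
$w\in S_n$. Define the Kronecker product $w\ot1^k\in S_{kn}$ by
\[
(w\ot1^k)\bigl((i-1)k+a\bigr)=(w(i)-1)k+a\qquad(1\le i\le n,\ 1\le a\le k).
\]
Their Conjecture 4.1, which they checked for $n\le5$, is the inequality
\begin{equation}\label{eq:conj}
\Ups_{w\ot1^2}\ge\Ups_w^4.
\end{equation}
It arose from Stanley's question \cite{Sta} whether
$n^{-2}\log\max_{w\in S_n}\Ups_w$ converges. The recent preprint \cite{E}
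proves the convergence by scaling up pipe dreams. That result is asymptotic
and does not see factors $e^{o(n^2)}$, whereas (\ref{eq:conj}) concerns each
individual $w$. Zhang \cite{Z} studied $\Sch_{w\ot1^k}$ at roots of unity for
layered $w$. For arbitrary $w$, the best earlier bound we know of is the
elementary one, $\Ups_{w\ot1^k}\ge\Ups_w^k$ (see Remark \ref{rem:trivial}).

Let $\theta(k)$ be the largest number such that
$\Ups_{w\ot1^k}\ge\Ups_w^{\theta(k)}$ for all permutations $w$ of all sizes.
The elementary bound and the example of Grassmannian permutations give
$k\le\theta(k)\le k^2$, and (\ref{eq:conj}) says that $\theta(2)=4$. The first
questions are therefore whether $\theta(2)>2$, and whether $\theta(k)$ grows
quadratically.

We answer both affirmatively. For every permutation $w$ and every $k\ge1$ we
prove
\begin{equation}\label{eq:main}
\Ups_w^{\,(k+\lceil3k^2/4\rceil)/2}\ \le\ \Ups_{w\ot1^k}\ \le\ \Ups_w^{\,2\rho(k)}.
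\end{equation}
Here $\rho(k)=O(k^{2.38})$ is the tensor rank of $k\times k$ matrix
multiplication. In particular,
\[
\tfrac38k^2<\theta(k)\le k^2,\qquad\theta(2)\ge\tfrac52.
\]
If $w$ is vexillary or layered, the exponent on the left of (\ref{eq:main})
improves to $\lceil3k^2/4\rceil$. These results determine the order of growth
of $\theta(k)$. They fall short of (\ref{eq:conj}) itself, which we do not
prove.

We work with the flagged Weyl module $F_D$ of a diagram $D$. For the Rothe
diagram of $w$ it has dimension $\Ups_w$, by a theorem of Kra\'skiewicz and
Pragacz \cite{KP}. We attach to $D$ a second space $A_D$, and show that a
monomial degeneration of the module of $w\ot1^k$ contains that of
\[
F_D^{\ot k}\ot A_D^{\ot(\lceil3k^2/4\rceil-k)}.
\]
The degeneration is adapted from Strassen's degeneration of matrix
multiplication to a diagonal tensor \cite{Str}. An entropy argument then gives
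$(\dim A_D)^2\ge\dim F_D$. Both steps work for every diagram, so they apply to
Demazure characters of type $A$ as well.

Section 1 collects what we need on flagged Weyl modules. The two theorems are
stated and proved in section 2. In section 3 we specialize them to Schubert
polynomials. Section 4 discusses the distance that remains to (\ref{eq:conj}).

\section{Flagged Weyl module}

\subsection{Notation}
Put $[n]=\{1,\ldots,n\}$ and $\Pol=\mathbb C[y_{ij}\mid1\le i<j\le n]$. Let $Y$
be the upper unitriangular matrix with entries $y_{ij}$ above the diagonal. For
$R,C\subset[n]$ with $|R|=|C|$, let $Y(R,C)$ be the minor with rows $R$ and
columns $C$. The empty minor is $1$. We write $R\le C$ if, for every $p$, the
$p$-th smallest element of $R$ is at most that of $C$. The minor $Y(R,C)$
vanishes unless $R\le C$.

The weight of a monomial is defined multiplicatively by $\wt y_{ij}=x_i/x_j$.
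Every minor is a weight vector. All subspaces $V\subset\Pol$ below are
finite-dimensional and spanned by weight vectors, and $\ch V$ is the sum of the
weights of such a basis. The symbol $\preceq$ means coefficientwise inequality.
We denote by $VV'$ the span of all products $ff'$ with $f\in V$, $f'\in V'$. If
$V$ and $V'$ involve disjoint sets of variables, then $VV'\simeq V\ot V'$.

\subsection{Flagged Weyl module}
A {\em diagram} is a list $D=(D_1,\ldots,D_m)$ of subsets of $[n]$, called its
columns. Repetitions are allowed. We set
\[
F_D=\operatorname{span}\Bigl\{\prod_{c=1}^mY(T_c,D_c)\Bigm|
T_c\subset[n],\ |T_c|=|D_c|\Bigr\},
\]
\[
x^D=\prod_{c=1}^m\prod_{i\in D_c}x_i,\qquad\chi_D=x^D\ch F_D.
\]
This is the flagged Weyl module, and $\chi_D$ is its dual character. In the
usual definition (see \cite{FMS}) the diagonal entries of $Y$ are also
indeterminates. All the spanning products then have the same degree in any
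given column of $Y$, so setting the diagonal entries to $1$ is injective on
their span.

The Rothe diagram $D(w)$ of $w\in S_n$ has the columns
\[
D(w)_c=\{i\mid w(i)>c,\ i<w^{-1}(c)\}\qquad(c\in[n]).
\]
The theorem of Kra\'skiewicz and Pragacz \cite{KP}, in the form quoted in
\cite{FMS}, is
\begin{equation}\label{eq:KP}
\chi_{D(w)}=\Sch_w.
\end{equation}
Likewise, if $\alpha$ is a composition and $D_c=\{i\mid\alpha_i\ge c\}$, then
$\chi_D$ is the Demazure character $\kappa_\alpha$ (\cite{RS}, \cite{FMS}).

\subsection{Abelianization}
Let $E\subset[n]$. A pair $(R,C)$ is called {\em $E$-admissible} if
$R\subset[n]\setminus E$, $C\subset E$ and $|R|=|C|$. Every $T\subset[n]$ with
$|T|=|E|$ equals $(E\setminus C)\cup R$ for a unique such pair, and
\begin{equation}\label{eq:lowest}
Y\bigl((E\setminus C)\cup R,E\bigr)=\pm Y(R,C)+(\text{terms of degree}>|R|).
\end{equation}
Indeed, in a nonzero term of the determinant each row in $R$ contributes a
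variable. There is no further variable exactly when each row in $E\setminus C$
contributes its diagonal entry. We define
\[
A_D=\operatorname{span}\Bigl\{\prod_{c=1}^mY(R_c,C_c)\Bigm|
(R_c,C_c)\text{ is $D_c$-admissible}\Bigr\}.
\]
This space is spanned by homogeneous polynomials.

\begin{example}
Let $n=3$ and $D=(\{3\},\{2,3\})$. Then
\begin{align*}
F_D&=\langle1,y_{13},y_{23}\rangle\,\langle1,y_{12},y_{13}-y_{12}y_{23}\rangle,\\
A_D&=\langle1,y_{13},y_{23}\rangle\,\langle1,y_{12},y_{13}\rangle.
\end{align*}
Both spaces have dimension $8$.
\end{example}

\subsection{Essential monomials}
By an {\em order} we mean a total order on monomials such that $u<u'$ implies
$uu''<u'u''$. It is {\em graded} if $\deg u<\deg u'$ implies $u<u'$. For
$f\ne0$, let $\nu(f)$ be the least monomial occurring in $f$, and put
\[
\Sigma(V)=\{\nu(f)\mid0\ne f\in V\}.
\]
Gaussian elimination in each weight space and the rule
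$\nu(ff')=\nu(f)\nu(f')$ give
\begin{equation}\label{eq:Sigma}
\ch V=\sum_{u\in\Sigma(V)}\wt u,\qquad\Sigma(V)\Sigma(V')\subset\Sigma(VV').
\end{equation}
If $V$ and $V'$ involve disjoint sets of variables, the inclusion is an
equality, by counting.

By (\ref{eq:lowest}), each nonzero homogeneous element of $A_D$ is the lowest
degree part of an element of $F_D$. Hence $\Sigma(A_D)\subset\Sigma(F_D)$ for a
graded order, and
\begin{equation}\label{eq:AleF}
\ch A_D\preceq\ch F_D.
\end{equation}
The set $\Sigma(F_D)$ is a version of the set of essential monomials in the
theory of PBW filtrations (\cite{FFL1}, \cite{FFL2}). The next property is
familiar from that theory.

\begin{lemma}\label{lem:ideal}
For a graded order, every monomial dividing an element of $\Sigma(F_D)$ belongs
to $\Sigma(F_D)$.
\end{lemma}

\Proof
For $i<j$, consider the derivation
\[
\delta=\frac{\partial}{\partial y_{ij}}
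+\sum_{l>j}y_{jl}\frac{\partial}{\partial y_{il}},
\]
which adds row $j$ of $Y$ to row $i$ infinitesimally. It sends $Y(T,E)$ to
$\pm Y((T\setminus\{i\})\cup\{j\},E)$ if $i\in T$ and $j\notin T$, and to $0$
otherwise. Thus $\delta F_D\subset F_D$.

Let $f\in F_D$, and suppose that $u=\nu(f)$ has degree $d$ and is divisible by
$y_{ij}$. Let $f_d$ be the part of $f$ of degree $d$. The second summand of
$\delta$ preserves degrees, so the lowest degree part of $\delta f$ is
$\partial f_d/\partial y_{ij}\ne0$. Its least monomial is $u/y_{ij}$.
\qed

\section{Kronecker product of a diagram}

\subsection{Blocks of variables}
Fix $k\ge1$, and identify $(i,a)\in[n]\times[k]$ with $(i-1)k+a\in[kn]$. We
write $\hat\Pol$, $\hat Y$, $\hat y$ for the objects of section 1.1 with $kn$
in place of $n$. For $E\subset[n]$ put $\hat E=E\times[k]$. Let
$\hat D=(\hat D_1,\ldots,\hat D_m)$, and let $D^{(k)}$ be the diagram in which
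each column of $\hat D$ is repeated $k$ times. By definition,
\begin{equation}\label{eq:power}
F_{D^{(k)}}=\underbrace{F_{\hat D}\cdots F_{\hat D}}_k.
\end{equation}
Characters of subspaces of $\hat\Pol$ are always specialized at
$x_{(i,a)}=x_i$.

For $a,b\in[k]$, define a ring embedding
\[
\iota_{ab}:\Pol\to\hat\Pol,\qquad y_{ij}\mapsto\hat y_{(i,a),(j,b)}.
\]
These $k^2$ embeddings preserve weights, and their images involve pairwise
disjoint sets of variables. Let $B$ be the set of the $k$ integers $\beta$ with
$-k/2<\beta\le k/2$. We set
\[
V_0=\prod_{a=1}^k\iota_{aa}(F_D),\qquad
V_\beta=\prod_{b-a=\beta}\iota_{ab}(A_D)\quad(\beta\ne0),\qquad
V=\prod_{\beta\in B}V_\beta.
\]
The total number of factors is
\[
q=\sum_{\beta\in B}(k-|\beta|)=k^2-\lfloor k^2/4\rfloor=\lceil3k^2/4\rceil,
\]
and we have
\begin{equation}\label{eq:V}
V\simeq F_D^{\ot k}\ot A_D^{\ot(q-k)}.
\end{equation}

\subsection{Theorems}
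The {\em shift} of the variable $\hat y_{(i,a),(j,b)}$ is $b-a$. If a monomial
$u$ is a product of $d$ variables with shifts $t_1,\ldots,t_d$, we define its
{\em height} by
\[
\hgt u=\Bigl(\sum_l|t_l|,\ d,\ \sum_lt_l^2\Bigr)\in\mathbb Z^3.
\]
Heights are additive, and we compare them lexicographically. We order the
monomials of $\hat\Pol$ by height, breaking ties by any fixed order. The
quadratic third component and the number $q$ come from \cite{Str}. The first
two components are needed because the minors spanning $F_D$ are not
homogeneous.

\begin{theorem}\label{th:tensor}
For this order and any diagram $D$, we have
$\Sigma(V)\subset\Sigma(F_{D^{(k)}})$.
\end{theorem}

\begin{theorem}\label{th:square}
For any diagram $D$ and any positive real $x_1,\ldots,x_n$, we have
\[
\ch F_D\le(\ch A_D)^2.
\]
\end{theorem}

\subsection{Proof of Theorem \ref{th:tensor}}
We first treat a single column.

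\begin{lemma}\label{lem:column}
Let $E\subset[n]$.
\begin{itemize}
\item[(a)] Let $T_1,\ldots,T_k\subset[n]$ have $|E|$ elements each, and put
$T=\bigcup_aT_a\times\{a\}$. Then
\[
\hat Y(T,\hat E)=\pm\prod_a\iota_{aa}Y(T_a,E)+g,
\]
where every monomial of $g$ contains a variable of nonzero shift.
\item[(b)] Let $\beta\ne0$. For each $a$ with $a,a+\beta\in[k]$, let
$(R_a,C_a)$ be $E$-admissible. Put $R=\bigcup_aR_a\times\{a\}$,
$C=\bigcup_aC_a\times\{a+\beta\}$ and $p=|R|$. Then
\[
\hat Y\bigl((\hat E\setminus C)\cup R,\hat E\bigr)
=\pm\prod_a\iota_{a,a+\beta}Y(R_a,C_a)+g,
\]
where every monomial of $g$ has height greater than $p(|\beta|,1,\beta^2)$.
\end{itemize}
\end{lemma}

\Proof
(a) If we set all variables of nonzero shift to $0$, then $\hat Y$ becomes the
direct sum of the matrices $\iota_{aa}Y$, up to a simultaneous permutation of
rows and columns.

(b) A nonzero term of the determinant comes from a bijection between its rows
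and its columns. Let $t_1,\ldots,t_d$ be the shifts of its variables. The
remaining entries of the term are diagonal. Hence $\sum t_l$ is the sum of the
second coordinates of the columns minus that of the rows, which is $p\beta$.
Therefore $\sum|t_l|\ge p|\beta|$. As in (\ref{eq:lowest}) we have $d\ge p$,
with equality exactly when the bijection fixes $\hat E\setminus C$ pointwise.
If $d=p$, then
\[
\sum_lt_l^2=p\beta^2+\sum_l(t_l-\beta)^2.
\]
So the height of the term is at least $p(|\beta|,1,\beta^2)$. Equality holds
exactly when the bijection fixes $\hat E\setminus C$ pointwise and maps
$R_a\times\{a\}$ onto $C_a\times\{a+\beta\}$ for every $a$. These terms add up
to the stated product.
\qed

\noindent{\sl Proof of Theorem \ref{th:tensor}.}\quad
We claim that $\Sigma(V_\beta)\subset\Sigma(F_{\hat D})$ for each $\beta\in B$.

Let $0\ne f\in V_0$. Apply Lemma \ref{lem:column}(a) to $E=D_1,\ldots,D_m$,
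multiply, and take linear combinations. We obtain $\tilde f\in F_{\hat D}$ such
that every monomial of $\tilde f-f$ contains a variable of nonzero shift. The
first component of the height is positive for these monomials, and is zero for
those of $f$. Hence $\nu(\tilde f)=\nu(f)$.

Let $\beta\ne0$. Since $V_\beta$ is spanned by homogeneous polynomials, each
element of $\Sigma(V_\beta)$ is $\nu(f)$ for some homogeneous $f\in V_\beta$,
say of degree $p$. All monomials of $f$ have height $p(|\beta|,1,\beta^2)$.
Write $f$ as a linear combination of products
\[
\prod_{c=1}^m\prod_a\iota_{a,a+\beta}Y(R_{c,a},C_{c,a}),
\qquad\sum_{c,a}|R_{c,a}|=p,
\]
where $(R_{c,a},C_{c,a})$ is $D_c$-admissible. Applying Lemma
\ref{lem:column}(b) for each $c$, we obtain $\tilde f\in F_{\hat D}$ such that
every monomial of $\tilde f-f$ has greater height. Again
$\nu(\tilde f)=\nu(f)$, and the claim is proved.

The spaces $V_\beta$ involve disjoint sets of variables, and $|B|=k$. So
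(\ref{eq:Sigma}) and (\ref{eq:power}) give
\[
\Sigma(V)=\prod_{\beta\in B}\Sigma(V_\beta)
\subset\Sigma(F_{\hat D})\cdots\Sigma(F_{\hat D})\subset\Sigma(F_{D^{(k)}}).
\]
This is the assertion.
\qed

\subsection{Proof of Theorem \ref{th:square}}
For $I\subset[n]$ put $\bar I=[n]\setminus I$ and
\[
S_I=\{y_{ij}\mid i<j,\ i\in I,\ j\in\bar I\}.
\]
Let $\epsilon_I:\Pol\to\Pol$ set all variables outside $S_I$ to $0$. Let
$A_D^I$ be the span of the products $\prod_cY(R_c,C_c)$ in which $(R_c,C_c)$ is
$D_c$-admissible, $R_c\subset I$ and $C_c\subset\bar I$. It involves only the
variables in $S_I$.

\begin{lemma}\label{lem:cut}
We have $\epsilon_I(F_D)=A_D^I$ and
$(\ch A_D^I)(\ch A_D^{\bar I})\preceq\ch A_D$.
\end{lemma}

\Proof
In $\epsilon_IY$, the columns indexed by $I$ and the rows indexed by $\bar I$
are those of the identity matrix. Let $(R,C)$ be $E$-admissible. For
$l\in E\setminus C$, both row $l$ and column $l$ occur in the minor on the left
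of (\ref{eq:lowest}). After applying $\epsilon_I$, one of the two has the
diagonal $1$ as its only nonzero entry. Expanding along these rows or columns,
we get
\[
\epsilon_IY\bigl((E\setminus C)\cup R,E\bigr)=\pm\epsilon_IY(R,C).
\]
Since $R\cap C=\emptyset$, the right hand side is $\pm Y(R,C)$ if $R\subset I$
and $C\subset\bar I$, and is $0$ otherwise. This proves the first statement.

Next let $(R,C)$ and $(R',C')$ be $E$-admissible, with $R,C'\subset I$ and
$R',C\subset\bar I$. Then $(R\cup R',C\cup C')$ is $E$-admissible. Setting all
variables outside $S_I\cup S_{\bar I}$ to $0$ turns its minor into
$\pm Y(R,C)Y(R',C')$. Hence the image of $A_D$ under this weight preserving
substitution contains $A_D^IA_D^{\bar I}$. As $S_I\cap S_{\bar I}=\emptyset$,
the second statement follows.
\qed

We use two facts on the Shannon entropy $H$. The first is Shearer's inequality
\cite{CGFS}. If $X=(X_e)_{e\in S}$ is a random vector with finitely many
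values, and each $e\in S$ lies in exactly $N$ of the subsets
$S_1,\ldots,S_L\subset S$, then
\begin{equation}\label{eq:Shearer}
N\,H(X)\le\sum_{l=1}^LH\bigl((X_e)_{e\in S_l}\bigr).
\end{equation}
The second is a case of Jensen's inequality. If $X$ takes values in a finite
set $\Omega$, and $t$ is a positive function on $\Omega$, then
\begin{equation}\label{eq:Gibbs}
H(X)+\mathbb E\log t(X)\le\log\sum_{u\in\Omega}t(u),
\end{equation}
with equality when the law of $X$ is proportional to $t$.

\medskip
\noindent{\sl Proof of Theorem \ref{th:square}.}\quad
We may assume $n\ge2$. Fix a graded order on $\Pol$. Weights are now positive
real numbers. Let $X$ be a random element of $\Sigma(F_D)$ with law
proportional to the weight. We regard $X$ also as its vector of exponents. By
(\ref{eq:Sigma}) and (\ref{eq:Gibbs}),
\[
\log\ch F_D=H(X)+\mathbb E\log\wt X.
\]

Let $X_I$ be obtained from $X$ by deleting all factors outside $S_I$. By Lemma
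\ref{lem:ideal}, each value of $X_I$ is $\nu(f)$ for some $f\in F_D$. This
monomial survives under $\epsilon_I$, so it also equals $\nu(\epsilon_If)$. By
Lemma \ref{lem:cut}, $X_I$ therefore takes values in $\Sigma(A_D^I)$, and
\[
H(X_I)+\mathbb E\log\wt X_I\le\log\ch A_D^I.
\]

Each variable lies in exactly $2^{n-2}$ of the $2^n$ sets $S_I$. In particular,
$\sum_I\log\wt X_I=2^{n-2}\log\wt X$. Summing over $I$ and using
(\ref{eq:Shearer}), we obtain
\[
2^{n-2}\log\ch F_D\le\sum_{I\subset[n]}\log\ch A_D^I\le2^{n-1}\log\ch A_D.
\]
In the last step we paired $I$ with $\bar I$ and applied Lemma \ref{lem:cut}.
\qed

\subsection{Application to characters}
Let $\rho=\rho(k)$ be the least integer for which there are linear forms
$\phi_s,\psi_s$ on the space of complex $k\times k$ matrices, and matrices
$W_s$, such that
\[
XX'=\sum_{s=1}^\rho\phi_s(X)\psi_s(X')W_s\qquad\text{for all }X,X'.
\]
It is known that $\rho(k)=O(k^{2.38})$ \cite{CW}. This number gives a bound in
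the other direction.

\begin{proposition}\label{pr:upper}
We have $\ch A_{D^{(k)}}\preceq(\ch A_D)^{\rho(k)}$.
\end{proposition}

\Proof
For a matrix $Z$ of polynomials, let $M(Z)$ be the span of its minors of all
sizes, including the empty one. Then $M(Z\oplus Z')=M(Z)M(Z')$. By the
Cauchy--Binet formula, $M(UZU')\subset M(Z)$ for constant matrices $U,U'$.

Let $Z_{ij}$ be the $k\times k$ block of $\hat Y$ in position $(i,j)$. It is
zero for $i>j$. With $Z_c=(Z_{ij})_{i\notin D_c,\,j\in D_c}$, we have
\[
A_{D^{(k)}}=\prod_{c=1}^mM(Z_c^{\oplus k}).
\]
The operator $X'\mapsto XX'$ has the matrix $X^{\oplus k}$. Hence there are
constant matrices $U,U'$ such that
\[
X^{\oplus k}=U\operatorname{diag}\bigl(\phi_1(X),\ldots,\phi_\rho(X)\bigr)U'
\qquad\text{for all }X.
\]
Apply this to each block $Z_{ij}$. After permuting rows and columns, we see
that $Z_c^{\oplus k}$ is obtained from
$\bigoplus_s(\phi_s(Z_{ij}))_{i\notin D_c,\,j\in D_c}$ by multiplying by
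constant matrices on both sides. Define weight preserving ring homomorphisms
$\eta_s:\Pol\to\hat\Pol$ by $\eta_s(y_{ij})=\phi_s(Z_{ij})$. It follows that
\[
A_{D^{(k)}}\subset\eta_1(A_D)\cdots\eta_\rho(A_D).
\]
The right hand side is a quotient of $A_D^{\ot\rho}$.
\qed

\begin{corollary}\label{cor:char}
For any diagram $D$ and $q=\lceil3k^2/4\rceil$, we have
\begin{equation}\label{eq:coef}
(\ch F_D)^k(\ch A_D)^{q-k}\preceq\ch F_{D^{(k)}}.
\end{equation}
Let $x_1,\ldots,x_n$ be positive, and let $x^{(k)}$ be the list in which each
$x_i$ is repeated $k$ times. Then
\begin{equation}\label{eq:char}
\left(\frac{\chi_D(x)}{x^D}\right)^{(k+q)/2}
\le\frac{\chi_{D^{(k)}}(x^{(k)})}{(x^D)^{k^2}}
\le\left(\frac{\chi_D(x)}{x^D}\right)^{2\rho(k)}.
\end{equation}
\end{corollary}

\Proof
Theorem \ref{th:tensor}, (\ref{eq:Sigma}) and (\ref{eq:V}) give
(\ref{eq:coef}). The middle term of (\ref{eq:char}) is $\ch F_{D^{(k)}}$, so
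the lower bound follows from (\ref{eq:coef}) and Theorem \ref{th:square}. For
the upper bound, apply Theorem \ref{th:square} to $D^{(k)}$ at the point
$x^{(k)}$, and then use Proposition \ref{pr:upper} and (\ref{eq:AleF}).
\qed

\begin{remark}\label{rem:trivial}
Lemma \ref{lem:column}(a) alone shows that $F_{\hat D}$ maps onto a space
containing $F_D^{\ot k}$. Since $1\in F_{\hat D}$, this gives
$\dim F_{D^{(k)}}\ge(\dim F_D)^k$, the elementary bound mentioned in the
introduction.
\end{remark}

\begin{remark}
If $D$ is the diagram of a composition $\alpha$, then $D^{(k)}$ is the diagram
of the composition in which each $\alpha_i$ is replaced by $k$ parts equal to
$k\alpha_i$. Thus (\ref{eq:char}) also compares two Demazure characters.
\end{remark}

\section{Schubert polynomial case}

We now take $D$ to be a Rothe diagram.

\subsection{$w$ arbitrary case}
In the notation of section 2.1, $w\ot1^k$ sends $(i,a)$ to $(w(i),a)$, and
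pairs are ordered lexicographically. Row $(i,a)$ belongs to column $(c,b)$ of
its Rothe diagram if and only if
\[
(w(i),a)>(c,b)\quad\text{and}\quad(i,a)<(w^{-1}(c),b).
\]
If $w(i)=c$, this requires both $a>b$ and $a<b$. If $w(i)\ne c$, it is
equivalent to $i\in D(w)_c$. Hence
\[
D(w\ot1^k)=D(w)^{(k)}.
\]
By (\ref{eq:KP}), setting $x_1=\cdots=x_n=1$ in (\ref{eq:char}) proves
(\ref{eq:main}).

\begin{corollary}\label{cor:main}
For every permutation $w$ and every $k\ge1$,
\[
\Ups_w^{\,(k+\lceil3k^2/4\rceil)/2}\le\Ups_{w\ot1^k}\le\Ups_w^{\,2\rho(k)}.
\]
\end{corollary}

For $k=2,3,4$ the lower exponents are $5/2$, $5$ and $8$.

\subsection{$w$ Grassmannian case}
A direct computation shows that the order $k^2$ of the lower exponent cannot be
improved.

\begin{proposition}\label{pr:Grass}
There is a constant $K$, depending only on $k$, with the following property. If
$w$ has no descent at a position other than $r$, then
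\[
\Ups_w^{k^2}\le\Ups_{w\ot1^k}\le K^r\,\Ups_w^{k^2}.
\]
Consequently $\theta(k)\le k^2$.
\end{proposition}

\Proof
Here $\Sch_w$ is the Schur polynomial of the shape $(w(r)-r,\ldots,w(1)-1)$ in
$r$ variables \cite{M}. Weyl's dimension formula gives
\[
\Ups_w=\prod_{i<j\le r}\frac{w(j)-w(i)}{j-i}.
\]
The same formula applies to $w\ot1^k$, with $kr$ in place of $r$. Put
\[
g(h)=\prod_{1\le a<b\le k}\Bigl(1-\frac{(b-a)^2}{k^2h^2}\Bigr)\qquad(h\ge1).
\]
Then $\prod_{a,b\in[k]}(kh+b-a)=(kh)^{k^2}g(h)$, and therefore
\[
\frac{\Ups_{w\ot1^k}}{\Ups_w^{k^2}}=\prod_{i<j\le r}\frac{g(w(j)-w(i))}{g(j-i)}.
\]
The function $g$ is weakly increasing with values in $(0,1]$, and
$w(j)-w(i)\ge j-i$. Both bounds follow, with the convergent product
$K=\prod_{h\ge1}g(h)^{-1}$.

Finally, take $w(i)=2i$ for $i\le r$. Then $\Ups_w=2^{r(r-1)/2}$, and
$\log\Ups_{w\ot1^k}/\log\Ups_w$ tends to $k^2$ as $r\to\infty$.
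\qed

\subsection{$w$ vexillary case}
Let $w\in S_n$ be vexillary, that is, $2143$-avoiding, and let $D=D(w)$. We
show that nothing is lost in passing from $F_D$ to $A_D$. Results of this kind
are due to Feigin, Fourier and Littelmann \cite{FFL1} for irreducible modules,
and to Fourier \cite{Fo} for a class of Demazure modules. We give a direct
proof of the statement we need. Its last step is the transfer map between
marked order and chain polytopes \cite{ABS}.

\begin{proposition}\label{pr:vex}
If $w$ is vexillary, then $\dim A_{D(w)}=\Ups_w$.
\end{proposition}

The proof uses a convenient ordering of the rows.

\begin{lemma}\label{lem:order}
There is an ordering $\pi_1,\ldots,\pi_n$ of $[n]$ with the following
properties, where $b_p=\max\{\pi_1,\ldots,\pi_p\}$ and
$U_p=\{\pi_{p+1},\ldots,\pi_n\}$.
\begin{itemize}
\item[(a)] Each column of $D$ is of the form $\{\pi_1,\ldots,\pi_r\}$.
\item[(b)] Exactly $b_p-p$ elements of $U_p$ are smaller than $\pi_p$.
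\end{itemize}
\end{lemma}

\Proof
Suppose that $i\in D_c\setminus D_{c'}$ and $j\in D_{c'}\setminus D_c$, with
$i<j$. The definition of $D(w)$ gives $c<w(i)<c'<w(j)$, and then
$i<w^{-1}(c)<j<w^{-1}(c')$. This is a $2143$ pattern. So the columns of $D$ are
totally ordered by inclusion.

Next suppose that $D_c\subset D_{c'}$ and
\begin{equation}\label{eq:forbidden}
i<i'<j,\qquad i\in D_{c'}\setminus D_c,\quad i'\notin D_{c'},\quad j\in D_c.
\end{equation}
Then $w(i')<c'<w(i)<c<w(j)$ and $j<w^{-1}(c)$, which is again a $2143$ pattern.
So (\ref{eq:forbidden}) does not occur.

Let $\emptyset=E_0\subsetneq E_1\subsetneq\cdots\subsetneq E_s=[n]$ consist of
the distinct columns together with $\emptyset$ and $[n]$, and put
$\max\emptyset=0$. For $l=1,\ldots,s$ in turn, list the elements of
$E_l\setminus E_{l-1}$ as follows. First take those smaller than $\max E_{l-1}$
in decreasing order, and then the others in increasing order. This ordering
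satisfies (a).

Exactly $b_p-p$ elements of $U_p$ are smaller than $b_p$. For (b) we must show
that no $i'\in U_p$ satisfies $\pi_p<i'<b_p$. If $\pi_p$ is of the second kind,
then $\pi_p=b_p$. If $\pi_p\in E_l\setminus E_{l-1}$ is of the first kind, then
$b_p=\max E_{l-1}$, and such an $i'$ would lie outside $E_l$. Both $E_{l-1}$
and $E_l$ would then be columns, and we would have (\ref{eq:forbidden}) with
$i=\pi_p$ and $j=b_p$.
\qed

\noindent{\sl Proof of Proposition \ref{pr:vex}.}\quad
Reorder the columns so that $D_c=\{\pi_1,\ldots,\pi_{r_c}\}$ with
$r_1\ge\cdots\ge r_m$. Up to sign, the $Y(T,D_c)$ are flag minors of the matrix
obtained from $Y$ by permuting its columns. By the straightening law (\cite{Fu},
section 8.1), $F_D$ is spanned by the products $\prod_cY(T_c,D_c)$ for which
$T_1,\ldots,T_m$ are the columns of a semistandard tableau. Such a product
vanishes unless $T_c\le D_c$ for all $c$. Let $\mathcal T$ be the set of
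tableaux satisfying this condition, so that $\dim F_D\le|\mathcal T|$. By
(\ref{eq:AleF}), it is enough to construct an injection
$\mathcal T\to\Sigma(A_D)$ for some order.

We compare monomials by the sum of $-ip$ over their factors $y_{i,\pi_p}$,
breaking ties by any fixed order. For $1\le h\le b_p-p$, put
$z(p,h)=y_{i,\pi_p}$, where $i$ is the $h$-th smallest element of $U_p$. By
Lemma \ref{lem:order}(b), these are well-defined and distinct variables.

Let $T=\{t_1<\cdots<t_r\}\le\{\pi_1,\ldots,\pi_r\}$, and put $h_p=t_p-p$ and
$h_0=0$. The sequence $h_p$ is weakly increasing, and $t_p\le b_p$. Hence
\[
h_p\le b_{p'}-p'\qquad(p\le p'\le r).
\]
In passing from $U_{p'-1}$ to $U_{p'}$ we remove $\pi_{p'}$, which has
$b_{p'}-p'$ elements below it. So the $h_p$ smallest elements of $U_p$ are also
the $h_p$ smallest elements of $U_r$.

Let $J=\{p\in[r]\mid h_p>h_{p-1}\}$ and $C=\{\pi_p\mid p\in J\}$. Let $R$
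consist of the $h_p$-th smallest elements of $U_r$ for $p\in J$. The pair
$(R,C)$ is $\{\pi_1,\ldots,\pi_r\}$-admissible. The term of $Y(R,C)$ that
matches increasing rows with increasing $p$ is $\pm\prod_{p\in J}z(p,h_p)$. By
the rearrangement inequality, it gives the least monomial of $Y(R,C)$.
Multiplying these monomials over the columns of a tableau, we obtain a map
$\mathcal T\to\Sigma(A_D)$.

To prove injectivity, write $h_p^c$ for the numbers $h_p$ of column $c$, and put
$h_p^c=\infty$ for $p>r_c$. Then $h_p^c$ is weakly increasing in both $p$ and
$c$. For $h\ge1$, the set $\{c\mid h_p^c\ge h\}$ is therefore a final segment of
$[m]$. Let $N(p,h)$ be its size. The exponent of $z(p,h)$ in the monomial of the
tableau is
\[
\#\{c\mid h_p^c=h>h_{p-1}^c\}=N(p,h)-\max\bigl(N(p,h+1),N(p-1,h)\bigr),
\]
and this number is $0$ for $h>b_p-p$. We also have $N(0,h)=0$, and
$N(p,h)=\#\{c\mid r_c<p\}$ for $h\ge n$. By increasing induction on $p$ and
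decreasing induction on $h$, the monomial determines all $N(p,h)$. These numbers
determine the tableau.
\qed

For $u\in S_l$ and $v\in S_n$, let $u\times v\in S_{l+n}$ be the permutation
$u(1),\ldots,u(l)$, $l+v(1),\ldots,l+v(n)$.

\begin{corollary}
Let $w=w_1\times\cdots\times w_s$ with all $w_i$ vexillary. For example, $w$
may be layered. Then
\[
\Ups_{w\ot1^k}\ge\Ups_w^{\lceil3k^2/4\rceil}.
\]
In particular, $\Ups_{w\ot1^2}\ge\Ups_w^3$.
\end{corollary}

\Proof
For $s=1$, combine (\ref{eq:coef}) with Proposition \ref{pr:vex}. In general,
we have $\Sch_{u\times v}=\Sch_u\Sch_{1^l\times v}$ for $u\in S_l$, where $1^l$
is the identity (\cite{M}, (4.6)). We also have
$(u\times v)\ot1^k=(u\ot1^k)\times(v\ot1^k)$. Since $1^l\times v$ is vexillary
whenever $v$ is, the claim follows by induction on $s$.
\qed

\section{Discussion}

Proposition \ref{pr:Grass} suggests that the right extension of
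(\ref{eq:conj}) is $\theta(k)=k^2$. Our constant $3/8$ is the product of two
losses. A factor $1/2$ comes from Theorem \ref{th:square}, and it disappears
whenever $\dim A_D=\dim F_D$. A factor $3/4$ comes from using only $q$ of the
$k^2$ blocks of variables. Kopparty, Moshkovitz and Zuiddam \cite{KMZ} proved
that $k\times k$ matrix multiplication does not degenerate to a diagonal tensor
of size greater than $\lceil3k^2/4\rceil$. For this reason we do not expect that
a different choice of heights can reach the exponent $4$ for $k=2$. The
difficulty is visible for $w=132$, where $\Ups_w=2$ and $\Ups_{w\ot1^2}=20$.
The conjecture asks for $16$ monomials, and Theorem \ref{th:tensor} supplies
$8$.

The two sides of (\ref{eq:main}) differ by a small power of $k$ in the
exponent. If $\rho(k)=k^{2+o(1)}$, as is often conjectured, then
\[
\frac{\log\Ups_{w\ot1^k}}{\log\Ups_w}=k^{2+o(1)}
\]
uniformly over all $w$ with $\Ups_w>1$. We do not know whether this ratio is
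always $O(k^2)$. By Corollary \ref{cor:main}, a negative answer would imply that
$\rho(k)/k^2$ is unbounded.

\end{document}
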